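\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{{\varepsilon}}
\def\DT{\mathop{\mathrm{DT}}}
\def\E{\mathop{\mathbf{E}}}
\newcommand{\ev}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\title{A short proof of Rubin's bound for the Delaunay triangulation of moving points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ points move in the plane and that no four of them become co-circular more than twice. Rubin proved that, under either of two additional restrictions on collinearities, their Delaunay triangulation changes $O(n^{2+\eps})$ times, for any $\eps>0$.

We give a short proof of this theorem, based on the winding of cross-ratios and on random sampling. It works with any constant bound on the number of collinearities of a triple, and it bounds the number of edge flips by $n^2\,2^{O(\log^{2/3}n)}$.
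\end{abstract}

\section{Introduction}\label{Sec:Intro}

\paragraph{Delaunay triangulations.}
The Delaunay triangulation $\DT(P)$ of a finite planar set $P$ is formed by the triangles whose open circumdiscs avoid $P$. When the $n$ points of $P$ move continuously, $\DT(P)$ changes in two ways. An edge is flipped when four points meet on an empty circle, and a triangle appears or vanishes when three points become collinear on the boundary of the convex hull.

If each quadruple is co-circular, and each triple is collinear, only a constant number of times, then the number of changes is at most nearly cubic \cite{FuLee,GMR}, and it can be quadratic \cite{SA95}. Narrowing this gap is a long-standing problem \cite{TOPP}. Rubin \cite{Rubin1} obtained the bound $O(n^{2+\eps})$ when any four points are co-circular at most twice and, in addition, either (i) each triple is collinear at most twice, or (ii) each ordered triple is collinear at most once. In a much longer sequel \cite{Rubin2}, built on the same tools, he allowed three co-circularities under assumption (i), which covers straight-line motion at unit speed. We know of no other proof of the first theorem.

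The argument in \cite{Rubin1} rests on a structure theorem for the ``red-blue arrangement'' of an edge, which is applied to four different edges at three scales. It counts shallow co-circularities and shallow collinearities, and it treats single and double crossings of an edge by separate case analyses.

\smallskip
\noindent{\bf Our result.}
We reprove the theorem of \cite{Rubin1} without this machinery (Theorem~\ref{Thm:Main}). Assumptions (i) and (ii) are replaced by an arbitrary constant bound on the number of collinearities of a triple, which is needed only to count the changes of the convex hull.\footnote{This relaxation can also be extracted from \cite{Rubin1} by an inversion centered at one of the moving points. Our contribution is the proof.} The only result that we quote, also for the convex hull, is the near-linear bound on Davenport--Schinzel sequences.

\smallskip
\noindent{\bf Proof overview and organization.}
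Send $p$ to $0$ and $q$ to $\infty$ by a M\"obius map. When $pq$ is a Delaunay edge, the other points lie in a halfplane bounded by a line through $0$. Between two such moments they split into two classes, one of which makes a full turn around $0$ relative to the other. If both classes are large, then a random sample is likely to contain a flip of $pq$, so such periods can be counted recursively. This observation, made in Section~\ref{Sec:Prelim}, takes the place of the red-blue theorem.

If one class is small, then sampling isolates a single point $r$ that turns relative to all the others. We call this a crossing of $pq$ by $r$. Section~\ref{Sec:Cocircs} reduces the problem to counting crossings and solves the resulting recurrence. In Section~\ref{Sec:Crossings} we consider the graph of all pairs crossed by a fixed $r$, and link each of its edges to the latest earlier edge adjacent to it. A parity argument shows that any three consecutive edges along these links include one of a few exceptional edges.

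The two-stage plan is Rubin's. So are the ideas of passing from the last co-circularity of a quadruple to a crossing in a sample, and of comparing consecutive crossings that share two points. The sampling arguments follow Clarkson and Shor \cite{CS}. Fox, Pach and Suk \cite{FPS} similarly use sampling to isolate one point inside a lens of a multigraph, and then study the graph of lenses around that point. What is new here is the partition by winding numbers and the count in Section~\ref{Sec:Crossings}.

\section{Preliminaries}\label{Sec:Prelim}

Throughout, $P$ is a set of $n$ points moving continuously in the plane $\mathbb{C}$, any four of which are co-circular at most twice. We keep the general position conventions of \cite{Rubin1}. Points never coincide, no four are ever collinear, no five are ever co-circular, and no two co-circularities or collinearities are simultaneous. At each such event, every participating point passes from one side of the circle or line through the other participants to the other side. All these assumptions are preserved by taking subsets, by reversing time, and by reflecting the plane.

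\paragraph{Flips and hull events.}
A co-circularity of four points of $P$ is a {\it flip of $P$} if the remaining points are all outside the circle or all inside it. Let $N(P)$ be the number of flips. Every change of $\DT(P)$ is either a flip with an empty circle (a {\it Delaunay co-circularity}) or a collinearity on the boundary of the convex hull (a {\it hull event}).

The bound on hull events is standard \cite{Atallah}, \cite[Section 8.6.1]{SA95}, and we recall the argument. Suppose that each triple is collinear at most $c$ times. For $p\in P$, list its counterclockwise successors on the hull in chronological order, omitting immediate repetitions. Between an appearance of $q$ and an appearance of $q'\ne q$, the triple $p,q,q'$ changes orientation. So the list contains no alternation $q\ldots q'\ldots q\ldots$ of length $c+2$. For fixed $c$ and $\eps>0$, a sequence on $n$ symbols with no such alternation and no immediate repetition has length $O(n^{1+\eps})$ \cite{SA95}. Each hull event changes the successor of some hull vertex, so there are $O(n^{2+\eps})$ hull events.

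\paragraph{Cross-ratios.}
For distinct $p,q,a,b\in P$ define the following functions of time:
\[
\rho(p,q,a,b)=\frac{a-p}{a-q}\Big/\frac{b-p}{b-q},\qquad
\chi(p,q,a,b)=\operatorname{sign}\operatorname{Im}\rho(p,q,a,b).
\]
As a function of $b$, the cross-ratio $\rho$ is the M\"obius map that takes $p,q,a$ to $\infty,0,1$. Hence $\chi=+$ exactly when $b$ is to the left of the circle (or line) through $p,q,a$, oriented in this order. The sign $\chi$ changes precisely at the co-circularities of the quadruple. At such a moment, $\rho$ is negative if and only if $pq$ and $ab$ are the diagonals of the inscribed quadrilateral.

Exchanging $p$ with $q$, or $a$ with $b$, turns $\rho$ into $1/\rho$, and exchanging $q$ with $a$ turns it into $1-\rho$. Thus $\chi$ is {\it alternating}: even permutations of its arguments preserve it, and odd ones negate it.

We write $\ev{pq}{ab}$ for the event in which $\rho(p,q,a,b)$ crosses the negative real axis from the upper to the lower halfplane. This is a co-circularity with diagonals $pq$ and $ab$ at which $\chi(p,q,a,b)$ goes from $+$ to $-$. A crossing of the negative axis in the opposite direction is $\ev{pq}{ba}$. The corresponding cross-ratios are equal, so
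\[
\ev{pq}{ab}=\ev{qp}{ba}=\ev{ab}{pq}.
\]

\begin{lemma}\label{Lemma:Once}
The sign $\chi(p,q,a,b)$ goes from $+$ to $-$ at most once. In particular, $\ev{pq}{ab}$ occurs at most once, and $\ev{pq}{ab}$ and $\ev{pb}{qa}$ cannot both occur.
\end{lemma}
\begin{proof}
Two changes from $+$ to $-$ would require a third change in between. The two events have different diagonals, so they are distinct. Each is a change from $+$ to $-$ of $\chi(p,q,a,b)=\chi(p,b,q,a)$.
\end{proof}

An ordered triple $(p,q,r)$ is a {\it facet} at a given time if $\chi(p,q,r,s)=+$ for all other $s\in P$.

\begin{lemma}\label{Lemma:Flip}
Every flip can be written as $\ev{pq}{ab}$ in such a way that $(p,q,a)$ and $(q,p,b)$ are facets immediately before it.
\end{lemma}
\begin{proof}
Write the flip as $\ev{pq}{ab}=\ev{ab}{pq}$. The points lie on their circle in the cyclic order $p,a,q,b$. So the triples $(p,q,a)$ and $(q,p,b)$ orient the circle in one way, and $(a,b,p)$ orients it in the other. After exchanging the two diagonals if necessary, all remaining points are to the left of the circle as oriented by $(p,q,a)$ and $(q,p,b)$. This is still true shortly before the flip, when also $\chi(p,q,a,b)=\chi(q,p,b,a)=+$.
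\end{proof}

\paragraph{Windows and winding.}
Call the pair $pq$ {\it exposed} at a given time if the numbers $z_a=(a-p)/(a-q)$, for $a\in P\setminus\{p,q\}$, lie in an open halfplane bounded by a line through $0$. This does not depend on the order of $p$ and $q$. If $(p,q,r)$ is a facet, then $\operatorname{Im}(z_r/z_s)>0$ for all other $s$, so $pq$ is exposed. The cyclic shifts of a facet are facets, so $qr$ and $rp$ are exposed too.

A {\it window} of $pq$ is a closed time interval at both of whose endpoints $pq$ is exposed.

\begin{lemma}\label{Lemma:Winding}
Each window $I$ of an ordered pair $pq$ determines a partition of $P\setminus\{p,q\}$ into a {\em leading} class $A$ and a {\em trailing} class $B$, possibly empty, with the following property. We have $a\in A$ and $b\in B$ if and only if $\ev{pq}{ab}$ occurs in $I$ and $\ev{pq}{ba}$ does not.
\end{lemma}
\begin{proof}
Choose continuous arguments $\theta_a$ of the numbers $z_a$ that lie in a common open interval of length $\pi$ at the start of $I$. At the end of $I$ there are integers $m_a$ for which the values $\theta_a-2\pi m_a$ again lie in such an interval. So $\theta_a-\theta_b$ starts in $(-\pi,\pi)$ and ends in $2\pi(m_a-m_b)+(-\pi,\pi)$.

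Now $\theta_a-\theta_b$ is an argument of $\rho(p,q,a,b)$. It passes an odd multiple of $\pi$ upwards at $\ev{pq}{ab}$, and downwards at $\ev{pq}{ba}$. Hence $m_a-m_b$ is the number of occurrences in $I$ of the first event minus that of the second. Each of these numbers is $0$ or $1$ by Lemma~\ref{Lemma:Once}, so any two of the $m_a$ differ by at most $1$. Let $B$ consist of the points where $m_a$ is smallest, and let $A$ be the rest.
\end{proof}

If both classes are nonempty, then replacing $pq$ by $qp$ interchanges them.

\paragraph{Heavy windows.}
Let $k\geq 2$ be an integer. A window is {\it $k$-heavy} if each of its two classes has more than $k$ points. Let $H_k(P)$ be the maximum size of a family of $k$-heavy windows in which windows of the same unordered pair have disjoint interiors. We denote by $P_{1/k}$ the random subset that contains each point of $P$ independently with probability $1/k$.

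\begin{lemma}\label{Lemma:Heavy}
$H_k(P)\leq 6k^2\E N(P_{1/k})$.
\end{lemma}
\begin{proof}
Fix such a family, and let $I$ be one of its windows, belonging to $pq$. With probability at least $k^{-2}(1-1/e)^2>1/(3k^2)$, the sample $R=P_{1/k}$ contains $p$, $q$, a leading point $a$ and a trailing point $b$. Suppose that it does. Then $pq$ is exposed in $R$ at both ends of $I$, but not at the event $\ev{pq}{ab}$, when $z_a$ and $z_b$ have opposite directions.

Consider the first moment in $I$ at which $pq$ is not exposed in $R$. The numbers $z_s$, for $s\in R\setminus\{p,q\}$, then lie in a closed halfplane bounded by a line through $0$, but in no such open halfplane. So two of them lie on opposite rays of the bounding line. This is a flip of $R$ with diagonal $pq$, in the interior of $I$. A flip has two diagonals, so it arises from at most two windows of the family. Taking expectations gives $H_k(P)/(3k^2)\leq 2\E N(R)$.
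\end{proof}

\section{The Number of Delaunay Co-circularities}\label{Sec:Cocircs}

\noindent{\it Definition.} An ordered triple $(p,q,r)$ is a {\it crossing} of $P$ if it is a facet at some time and, for every other point $s\in P$, the event $\ev{pq}{rs}$ occurs at some time. Let $C(P)$ be the number of crossings.

\smallskip
This is a relaxation of Rubin's single Delaunay crossings, for which the second property is \cite[Lemma 4.2]{Rubin1}. We require nothing about the Delaunayhood of $pq$ while these events take place.

Call a flip {\it final} if it is the last co-circularity of its four points.

\begin{proposition}\label{Prop:Reduction}
If $k\geq 2$ and $n>2k+2$, then the number of final flips of $P$ is at most
\[
n^2/2+H_k(P)+3k^3\E C(P_{1/k}).
\]
\end{proposition}
\begin{proof}
Write each final flip as $\ev{pq}{ab}$, according to Lemma~\ref{Lemma:Flip}, and assign it to the unordered pair $pq$. Let $\tau_1<\dots<\tau_m$ be the times of the flips assigned to one pair. Choose $t_i$ slightly before $\tau_i$, so that the two facets of Lemma~\ref{Lemma:Flip} exist at time $t_i$ and no co-circularity occurs in $[t_i,\tau_i)$. For $i<m$, we give the $i$-th flip the window $[t_i,t_{i+1}]$. Fewer than $n^2/2$ final flips receive no window, and at most $H_k(P)$ receive a $k$-heavy one.

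Let $\ev{pq}{ab}$ be any other final flip. It is the only co-circularity of its four points in its window, so $a$ is leading and $b$ is trailing. One of the two classes has at most $k$ points. Rewriting the flip as $\ev{qp}{ba}$ if necessary, we may assume that this is the leading class $A$. We charge the flip to the ordered triple $(p,q,a)$.

No triple is charged twice. Otherwise $a$ would be leading in two windows of $pq$ with disjoint interiors, each with at most $k$ leading points. As $n-2>2k$, some point $s$ would be trailing in both, and $\ev{pq}{as}$ would occur twice.

With probability at least $k^{-3}(1-1/k)^{k-1}>1/(3k^3)$, the sample $P_{1/k}$ contains $p,q,a$ and no other point of $A$. In that case $(p,q,a)$ is a crossing of the sample: it is a facet at the start of the window, and $\ev{pq}{as}$ occurs for every trailing point $s$. So at most $3k^3\E C(P_{1/k})$ triples are charged.
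\end{proof}

\paragraph{Solving the recurrence.}
Theorem~\ref{Thm:Crossings} below shows that, for every subset $Q\subseteq P$ and every integer $\ell\geq 2$,
\begin{equation}\label{Eq:Crossings}
C(Q)\leq 28\,\ell\,|Q|^2+28\,H_\ell(Q).
\end{equation}
From this we obtain the main result.

\begin{theorem}\label{Thm:Main}
Let $P$ be a set of $n$ points moving continuously in the plane, in general position, so that any four of them are co-circular at most twice. Then $N(P)\leq 2^{O(1/\eps^2)}\,n^{2+\eps}$ for every $0<\eps\leq 1$.

If, moreover, each triple is collinear at most a constant number of times (in particular, under assumption (i) or (ii)), then $\DT(P)$ undergoes $O(n^{2+\eps})$ discrete changes, for any $\eps>0$.
\end{theorem}
\begin{proof}
The second statement follows from the first and the bound on hull events. For the first, let $K$ be the maximum of $N(Q)/|Q|^{2+\eps}$ over the nonempty subsets $Q\subseteq P$. We must show that $K\leq 2^{O(1/\eps^2)}$. Replacing $P$ by a subset that attains the maximum, we may assume that $N(P)=Kn^{2+\eps}$.

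Let $k,\ell\geq 4$ be integers, to be chosen in terms of $\eps$ alone. If $n<k\ell$, then $N(P)\leq n^4$ gives $K\leq (k\ell)^2$. So assume that $n\geq k\ell$.

Every flip is the first or the last co-circularity of its four points. Reversing time if necessary, which changes no value $N(Q)$, we may assume that at least half of the flips of $P$ are final. Apply Proposition~\ref{Prop:Reduction}, then (\ref{Eq:Crossings}) with $Q=P_{1/k}$, and bound both $H_k$ and $H_\ell$ by Lemma~\ref{Lemma:Heavy}. Since $\E|P_{1/k}|^2\leq 2n^2/k^2$, and $(P_{1/k})_{1/\ell}$ is distributed as $P_{1/(k\ell)}$, we get
\begin{equation}\label{Eq:Recurrence}
N(P)=O\Bigl(k\ell n^2+k^2\E N(P_{1/k})+k^3\ell^2\E N(P_{1/(k\ell)})\Bigr),
\end{equation}
with an absolute implied constant.

For $x\leq n$, the size of $P_{1/x}$ is binomial with mean $\mu=n/x\geq 1$. Its third moment is at most $\mu^3+3\mu^2+\mu\leq 5\mu^3$, so its moment of order $2+\eps$ is at most $5\mu^{2+\eps}$, by Jensen's inequality. Therefore
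\[
\E N(P_{1/x})\leq 5K(n/x)^{2+\eps}=5x^{-2-\eps}N(P).
\]
Substituting this into (\ref{Eq:Recurrence}) yields, for an absolute constant $c_0\geq 1$,
\[
N(P)\leq c_0k\ell n^2+c_0\bigl(k^{-\eps}+k\ell^{-\eps}\bigr)N(P).
\]
Take $k=\lceil(4c_0)^{1/\eps}\rceil$ and $\ell=\lceil(4c_0k)^{1/\eps}\rceil$. The last term is then at most $N(P)/2$, so $K\leq 2c_0k\ell$. Since $k\ell=2^{O(1/\eps^2)}$, the theorem follows.
\end{proof}

The choice $\eps=(\log_2 n)^{-1/3}$ gives $N(P)\leq n^2\,2^{O(\log^{2/3}n)}$.

\section{The Number of Delaunay Crossings}\label{Sec:Crossings}

It remains to prove (\ref{Eq:Crossings}). We write $P$ for the set in question and $n$ for its size, and we fix $\ell\geq 2$.

\paragraph{The graph of crossings by one point.}
For $r\in P$, let $G_r$ be the bipartite graph on a left and a right copy of $P\setminus\{r\}$, in which a left vertex $p$ is joined to a right vertex $q$ when $(p,q,r)$ is a crossing. Stamp the edge $pq$ with a time $t(pq)$ at which $(p,q,r)$ is a facet. Being a facet is an open condition, so the stamps can be chosen distinct. They order the edges of $G_r$.

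An edge is {\it initial} if it is the earliest edge at one of its endpoints. Any other edge $e$ has an immediate predecessor at each of its two endpoints. We make the following definitions for such an edge.
\begin{itemize}
\item The {\it parent} of $e$ is the later of its two predecessors.
\item The {\it owner} of $e$ is the endpoint $v$ that $e$ does not share with its parent.
\item The {\it window} of $e$ is $I_e=[t(e^-),t(e)]$, where $e^-$ is the predecessor of $e$ at $v$.
\end{itemize}
At both ends of $I_e$, the points $r$ and $v$ belong to a common facet, so $I_e$ is a window of the pair $rv$. Let $A_e$ and $B_e$ be its leading and trailing classes, for this order of the pair. Note that $I_e$ contains the stamp of the parent of $e$, and that edges with the same owner have windows with disjoint interiors.

A non-initial edge is {\it heavy} if its window is $\ell$-heavy, and {\it light} otherwise. A vertex is {\it busy} if it owns more than $\ell$ light edges.

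\begin{lemma}\label{Lemma:Parent}
Let $e=pa$ be a light edge owned by a busy right vertex $a$, and let $pq$ be its parent. Then $q\in B_e$, all neighbors of $a$ in $G_r$ belong to $A_e$, and $|B_e|\leq\ell$.
\end{lemma}
\begin{proof}
The sign $\chi(p,q,r,a)$ is $+$ at time $t(pq)$, when $(p,q,r)$ is a facet. It is $-$ at the later time $t(pa)$, when $(p,a,r)$ is a facet. So its unique change from $+$ to $-$ lies in $I_e$. Since $(p,q,r)$ is a crossing, this change is the event $\ev{pq}{ra}=\ev{ra}{pq}$. Since $(p,a,r)$ is a crossing, the other co-circularity of these four points is $\ev{pa}{rq}$. Thus $\ev{ra}{qp}$ never occurs, and Lemma~\ref{Lemma:Winding} gives $p\in A_e$ and $q\in B_e$.

Let $p'\neq p$ be another neighbor of $a$. The events $\ev{pa}{rp'}$ and $\ev{p'a}{rp}$ both occur. They are the two co-circularities of $p,p',a,r$, and neither has $ra$ as a diagonal. Hence $\ev{ra}{pp'}$ never occurs, so $p'\in A_e$.

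A busy vertex has more than $\ell$ neighbors, so $|A_e|>\ell$. As $e$ is light, $|B_e|\leq\ell$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{Lemma:Busy}
Let $e$ be a light edge with a busy owner. Then the endpoint of the parent of $e$ that is not shared with $e$ is not busy.
\end{lemma}
\begin{proof}
Reflecting the plane conjugates all cross-ratios, and $1/\overline{\rho}$ has the same argument as $\rho$. So $(p,q,r)$ is a crossing of the original motion if and only if $(q,p,r)$ is a crossing of the reflected one, and the same stamps can be used. Reflection also preserves $\ell$-heavy windows. It therefore just swaps the two sides of $G_r$, and we may assume that the owner of $e$ is a right vertex.

Write $e=pa$, let $pq$ be its parent, and suppose that $q$ is busy too. Let $f$ range over the light edges owned by $q$, and let $y_f$ be the right endpoint of the parent of $f$. By Lemma~\ref{Lemma:Parent}, applied to $f$, we have $y_f\in B_f$ and $p\in A_f$. The sets $B_f$ are pairwise disjoint, because a point $s$ in two of them would make $\ev{rq}{ps}$ occur twice.

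Consequently, at most one $f$ has $a\in B_f$. Also, the points $y_f$ are distinct and different from $q$, while $q\in B_e$ and $|B_e|\leq\ell$. So at most $\ell-1$ of the edges $f$ have $y_f\in B_e$. There are more than $\ell$ edges $f$, so for one of them, with $y=y_f$, we have
\[
a\notin B_f\qquad\text{and}\qquad y\notin B_e.
\]
In particular $y\neq a$, so $r,a,q,y$ are four distinct points. Since $y\in A_e$ and $q\in B_e$, the event $\ev{ra}{yq}$ occurs. Since $a\in A_f$ and $y\in B_f$, the event $\ev{rq}{ay}$ occurs. This contradicts Lemma~\ref{Lemma:Once}.
\end{proof}

\begin{theorem}\label{Thm:Crossings}
$C(P)\leq 28\,\ell n^2+28\,H_\ell(P)$.
\end{theorem}
\begin{proof}
Call an edge of $G_r$ {\it regular} if it is light and its owner is busy, and {\it exceptional} otherwise. We claim that an edge $e$, its parent $e'$ and the parent $e''$ of $e'$ cannot all be regular.

Suppose that $e$ and $e'$ are regular. By Lemma~\ref{Lemma:Busy}, applied to $e$, some endpoint $w$ of $e'$ is not busy. The owner of $e'$ is busy, so $w$ is the endpoint that $e'$ shares with $e''$. By Lemma~\ref{Lemma:Busy}, applied to $e'$, the other endpoint of $e''$ is not busy either. Thus $e''$ has no busy endpoint and is exceptional, as claimed.

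Hence every edge reaches an exceptional edge in at most two steps from child to parent. An edge has at most two children, one at each endpoint. So the number of edges of $G_r$ is at most $1+2+4=7$ times the number of its exceptional edges.

An exceptional edge is initial, or light with an owner that is not busy, or heavy. Each $G_r$ has at most $2n$ edges of the first kind and at most $2n\ell$ of the second, for a total of at most $4\ell n^2$ over all $r$. The window of a heavy edge belongs to a given unordered pair $rv$ only if its owner is one of four vertices: the two copies of $v$ in $G_r$ and the two copies of $r$ in $G_v$. The windows of each owner have disjoint interiors, so all the graphs together have at most $4H_\ell(P)$ heavy edges. Since $C(P)$ is the total number of edges of the graphs $G_r$, we conclude that $C(P)\leq 7\bigl(4\ell n^2+4H_\ell(P)\bigr)$.
\end{proof}

This establishes (\ref{Eq:Crossings}) and completes the proof of Theorem~\ref{Thm:Main}.

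\section{Conclusion}
Our bound on $N(P)$ involves only cross-ratios. This is why collinearities play no part in it, and why it also counts the flips of the farthest-point Delaunay triangulation. The limit of two co-circularities is used in Lemma~\ref{Lemma:Once}, in Lemma~\ref{Lemma:Parent}, and in the remark that every flip is a first or a last co-circularity. All three fail if a third co-circularity is allowed, so the proof does not cover the unit-speed theorem of \cite{Rubin2}. It would be interesting to know whether winding classes can shorten that proof as well.

\end{document}
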